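\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\MinResLoc}{MinResLoc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BPP}{\mathbf{P}^1}
\newcommand{\BHH}{\mathbf{H}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vv}{\vec{v}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tphi}{\widetilde{\varphi}}

\begin{document}

\title[Crucial Weights in Discs]{Crucial Weights in Discs and the Minimal Resultant Locus}
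\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a rational function of degree $d \ge 2$ over a complete, algebraically closed
nonarchimedean field. Rumely attached weights to the points of the Berkovich line, proved that they
add up to $d-1$, and identified their barycenter with the Minimal Resultant Locus of $\varphi$.
We give a short elementary proof of these results. When $\infty$ is a fixed point, the total weight in
any disc can be read off from a single Newton polygon, as one sees by letting the radius grow.
The same polygon computes the resultant. This yields both of Rumely's descriptions of the
Minimal Resultant Locus, as a barycenter and in terms of semi-stable reduction.
\end{abstract}

\maketitle

Throughout, $K$ is an algebraically closed field of any characteristic, complete for a nontrivial
nonarchimedean absolute value $|\cdot|$. Its valuation is $\ord(\cdot) = -\log|\cdot|$, its
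valuation ring is $\cO$, and its residue field is $\tk$. We write $\BPP_K$ for the Berkovich projective
line, $\zeta_G$ for the Gauss point, and $\BHH_K$ for $\BPP_K \setminus \PP^1(K)$.

Fix $\varphi \in K(z)$ of degree $d \ge 2$, and write $\varphi = F/G$ with $F, G \in K[z]$ coprime.
The pair $(F,G)$ is \emph{normalized} if the largest absolute value of its coefficients is $1$.
For such a pair put $\ordRes(\varphi) = \ord(\Res(F,G))$, where the resultant is that of $F$ and $G$
viewed as forms of degree $d$. For $\gamma \in \GL_2(K)$ let
$\varphi^\gamma = \gamma^{-1}\circ\varphi\circ\gamma$. In \cite{RR-MRL}, Rumely studied the function
\[
\ordRes_\varphi(\gamma(\zeta_G)) \ = \ \ordRes(\varphi^\gamma)
\]
on type II points, extended to $\BHH_K$ by continuity and given the value $\infty$ on $\PP^1(K)$.
Its minimum set is the \emph{Minimal Resultant Locus} $\MinResLoc(\varphi)$.

In \cite{RR-Geom} (see also the published version \cite{RR-Equiv}), he defined integer weights
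$w_\varphi(P) \ge 0$ from the dynamics of $\varphi$ at $P$; we recall them in
Definition \ref{WeightDef}. He proved the \emph{Weight Formula}
\begin{equation}\label{WeightFormula}
\sum_{P \in \BPP_K} w_\varphi(P) \ = \ d-1 \ .
\end{equation}
Thus $\nu_\varphi = \frac{1}{d-1}\sum_P w_\varphi(P)\,\delta_P$ is a probability measure. Its support is
called the \emph{crucial set}, and spans a finite tree $\Gamma_\varphi$. The \emph{vertices} of
$\Gamma_\varphi$ are its crucial points and its branch points; they cut it into closed \emph{edges}.
A point $Q$ lies in the \emph{barycenter} of $\nu_\varphi$ if no component of
$\BPP_K \setminus \{Q\}$ has mass greater than $1/2$.

The purpose of this paper is to give a simple proof of (\ref{WeightFormula}) and of the two main
theorems of \cite{RR-Geom}:

\medskip
\noindent\textbf{Theorem A} (Rumely).
\emph{The barycenter of $\nu_\varphi$ equals $\MinResLoc(\varphi)$. This set is a single vertex or a
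single edge of $\Gamma_\varphi$, and it can be an edge only when $d$ is odd.}

\medskip
\noindent\textbf{Theorem B} (Rumely).
\emph{Let $\gamma \in \GL_2(K)$ and $P = \gamma(\zeta_G)$. In the sense of Geometric Invariant Theory,
the reduction of $\varphi^\gamma$ is}

$(A)$ \emph{semi-stable if and only if $P \in \MinResLoc(\varphi)$;}

$(B)$ \emph{stable if and only if $\MinResLoc(\varphi) = \{P\}$.}

\medskip
Rumely obtains (\ref{WeightFormula}) and Theorem A from the Laplacian of $\ordRes_\varphi$ on the tree
spanned by the classical fixed points and the repelling fixed points in $\BHH_K$. Controlling that tree
takes three Identification Lemmas, a classification of the fixed points in $\BHH_K$, and the Tree
Intersection Theorem. Okuyama \cite{Ok1} recast the argument using a potential-theoretic formula for
$\ordRes_\varphi$; to recover Rumely's weights he relies on the Identification Lemmas and the Tree
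Intersection Theorem. He later gave another proof of Theorem B from the same formula \cite{Ok2}.
Faber and Patra \cite{FP} recently proved (\ref{WeightFormula}) without potential theory. They develop
a structure theory for the components of the fixed locus of $\varphi$ in $\BPP_K$, and count the
classical fixed points in each component. That semi-stability implies minimality was first shown by
Szpiro, Tepper and Williams \cite{STW}.

Our proof uses no auxiliary tree, Laplacian or surplus multiplicity, and needs neither a
classification of type II fixed points nor the structure of the fixed locus. It rests on an explicit
formula for the weight contained in an arbitrary disc.

\medskip
\noindent\textbf{Theorem C} (Disc Formula).
\emph{Suppose $\varphi(\infty) = \infty$. Given $a \in K$ and $r > 0$, expand
\begin{equation}\label{Expansion}
F - aG \ = \ \sum_i f_i\,(z-a)^i \ , \qquad (z-a)\,G \ = \ \sum_i g_i\,(z-a)^i \ ,
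\end{equation}
and let $n$ be the largest $($resp.\ smallest$)$ $i$ which maximizes $\max(|f_i|,|g_i|)\,r^i$.
Then the total weight in the closed $($resp.\ open$)$ Berkovich disc with center $a$ and radius $r$ is
$\max(0,n-1)$.}

\medskip
For large discs $n = d$, which gives (\ref{WeightFormula}). The integer $n$ also determines the slope
of $\ordRes_\varphi$, and Theorems A and B follow.

Several ingredients are borrowed. The formula for $\ordRes_\varphi$ along a path is from \cite{RR-MRL}.
The integer $n$ occurs in the slope computations of (\cite{RR-Geom}, \S5), and its description
(\ref{LocalIndices}) in terms of the reduction is equivalent to Okuyama's slope formula
(\cite{Ok2}, Theorem 1) at type II points. We factor the reduced fixed point equation as in
(\cite{RR-Geom}, Lemma 2.1). Slopes were related to masses on finite trees in (\cite{RR-Geom}, \S7)
and (\cite{Ok1}, Theorem 3). The new point is that the truncated quantity $\max(0,n-1)$ satisfies one
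identity at \emph{every} disc (Lemma \ref{JumpLemma}). It can therefore be summed radius by radius,
with no prior knowledge of where the weights lie.

In \S\ref{BackgroundSection} we fix notation and recall the weights. In \S\ref{IndexSection} we
introduce the integer $n$, and in \S\ref{SlopeSection} we relate it to the resultant.
Theorem C and the Weight Formula are proved in \S\ref{DiscSection}, and Theorems A and B in
\S\ref{CharacterizationSection}. We end with an example in \S\ref{ExampleSection}.
Apart from the basic description of $\BPP_K$ and the transformation law for resultants, we quote only
two textbook facts, which serve to interpret the definition of the weights, and the numerical
criterion for stability, which is used only for Theorem B.

\section{\bf Background and Definitions.}\label{BackgroundSection}

Our reference for $\BPP_K$ is \cite{B-R}. By a \emph{disc} we mean a closed disc
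$D(a,r) = \{z \in K : |z-a| \le r\}$ or an open disc $D(a,r)^- = \{z \in K : |z-a| < r\}$,
with $r > 0$. The point $\zeta_{a,r} \in \BHH_K$ is the multiplicative norm
\[
\Big|\sum_i c_i (z-a)^i\Big|_{a,r} \ = \ \max_i |c_i|\,r^i
\]
on $K[z]$, which depends only on $D(a,r)$. It has type II if $r \in |K^\times|$ and type III otherwise,
and $\zeta_G = \zeta_{0,1}$. The other points of the tree $\BPP_K$, those of types I and IV, are
endpoints. The path metric $\rho$ on $\BHH_K$ satisfies
$\rho(\zeta_{a,r},\zeta_{a,s}) = |\log(s/r)|$. It is invariant under $\GL_2(K)$, and type II points
are dense for it. Continuity on $\BHH_K$ always refers to $\rho$.

The components of $\BPP_K \setminus \{P\}$ are written $B_P(\vv)^-$, where $\vv$ runs over the set
$T_P$ of \emph{directions} at $P$. At $P = \zeta_{a,r}$ there is the direction $\vv_\infty$ towards
$\infty$, and one further direction $\vv_B$ for each open disc $B \subseteq D(a,r)$ of radius $r$.
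The type II points of $B_P(\vv_B)^-$ are those whose discs lie in $B$. At $\zeta_G$ the discs $B$ are
the residue classes $B_b \subset \cO$, for $b \in \tk$, and we write $\vv_b$ for the corresponding
directions.

Suppose $(F,G)$ is normalized, with reductions $\tF, \tG \in \tk[z]$. Write
\begin{equation}\label{Factorization}
\tF \ = \ A F_0 \ , \qquad \tG \ = \ A G_0 \ ,
\end{equation}
with $A, F_0, G_0 \in \tk[z]$ and $F_0$, $G_0$ coprime. (If one of $F_0$, $G_0$ is zero, the other is a
nonzero constant.) The \emph{reduced map} $\tphi = F_0/G_0$ is a self-map of $\PP^1(\tk)$ of degree
$\max(\deg F_0, \deg G_0)$. It may be constant, possibly with value $\infty$.
The following standard facts are due to Rivera-Letelier (see \cite{B-R}, Theorem 9.26,
Corollary 9.27 and Lemma 10.80). Here $\deg_\varphi(P)$ is the local degree and $\varphi_*$ is the
induced map on directions.

\begin{itemize}
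\item[(F1)] $\varphi$ fixes $\zeta_G$ if and only if $\tphi$ is nonconstant. In that case
$\deg_\varphi(\zeta_G) = \deg\tphi$, and $\varphi_*(\vv_b) = \vv_{\tphi(b)}$ for all
$b \in \PP^1(\tk)$.
\item[(F2)] At a fixed point of type III or IV, the local degree is $1$ and $\varphi_*$ fixes every
direction.
\end{itemize}

\begin{definition}[Weights; \cite{RR-Geom}, Definition 8]\label{WeightDef}
For $P \in \BHH_K$, let $v(P)$ be the number of directions at $P$ which contain a type I fixed point of
$\varphi$. If $\varphi(P) = P$, let $N_{\mathrm{Shearing}}(P)$ be the number of these directions which
are moved by $\varphi_*$. Put
\[
w_\varphi(P) \ = \
\begin{cases}
\deg_\varphi(P) - 1 + N_{\mathrm{Shearing}}(P) & \text{if } \varphi(P) = P, \\
\max(0, v(P) - 2) & \text{if } \varphi(P) \ne P.
\end{cases}
\]
Points of type I have weight $0$.
\end{definition}

A point of type III or IV has at most two directions, so by (F2) only type II points can have positive
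weight. From the definitions, $w_{\varphi^\gamma} = w_\varphi \circ \gamma$ and
$\ordRes_{\varphi^\gamma} = \ordRes_\varphi \circ\, \gamma$. In particular we may move a fixed point to
$\infty$ whenever this is convenient.

\section{\bf The Index of a Disc.}\label{IndexSection}

Put $H = F - zG$. Since $d \ge 2$, the polynomial $GH$ is nonzero. Its zeros, which are the poles and
the fixed points of $\varphi$ in $K$, form a finite set $Z$. With $f_i$, $g_i$ as in
(\ref{Expansion}), define
\begin{equation}\label{LDef}
L(a,r) \ = \ \max\big(|F-aG|_{a,r},\ r\,|G|_{a,r}\big) \ = \ \max_i\ \max(|f_i|,|g_i|)\,r^i \ .
\end{equation}
The polynomials $F - aG$ and $H$ differ by $(z-a)G$, whose norm is $r|G|_{a,r}$. Hence
\begin{equation}\label{LInvariant}
L(a,r) \ = \ \max\big(|H|_{a,r},\ r\,|G|_{a,r}\big) \ ,
\end{equation}
so $L(a,r)$ depends only on the point $\zeta_{a,r}$.

\begin{definition}[Index]\label{IndexDef}
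The \emph{index} $n(D(a,r))$ of a closed disc is the largest $i$ attaining the maximum in (\ref{LDef}).
The index $n(D(a,r)^-)$ of an open disc is the smallest such $i$. For any disc $D$, put
\[
m(D) \ = \ \max(0,\ n(D)-1) \ .
\]
\end{definition}

By (\ref{LDef}), $\log L(a,r)$ is a piecewise affine function of $\log r$, and the two indices are its
right and left derivatives. Two centers of the same closed (resp.\ open) disc of radius $r$ give the same
point $\zeta_{a,s}$ for all $s \ge r$ (resp.\ all $s$ near $r$), so the index does not depend on the
center. If $r \notin |K^\times|$, the open and closed discs coincide. So do their indices: the group
$|K^\times|$ is divisible, so only one $i$ attains the maximum. Finally, scaling $(F,G)$ by a constant
does not change the indices.

\begin{lemma}\label{IndexLemma}
Let $a \in K$ and $r > 0$.

$(A)$ For $s$ close enough to $r$, the index $n(D(a,s))$ equals $n(D(a,r))$ if $s > r$, and equals
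$n(D(a,r)^-)$ if $s < r$.

$(B)$ If a disc $D$ does not meet $Z$, then $m(D) = 0$.

$(C)$ We have $m(D(a,s)) = 0$ for all small $s$. If $\varphi(\infty) = \infty$, then $m(D(a,s)) = d-1$
for all large $s$.

$(D)$ If $\gamma(z) = a + cz$ with $c \in K^\times$, the index of a disc $D$ for $\varphi^\gamma$ equals
the index of $\gamma(D)$ for $\varphi$.
\end{lemma}

\begin{proof}
(A) holds because the indices are the one-sided derivatives of a piecewise affine function.

For (B), let $b$ be a center of $D$. Factoring $G$ and $H$ shows that $|G|_{b,s}$ and $|H|_{b,s}$ are
constant as long as $s$ is less than the distance from $b$ to $Z$. By (\ref{LInvariant}), the slopes of
$\log L(b,s)$ in that range are $0$ or $1$, so $n(D) \le 1$.

For (C), note that $f_0 = F(a) - aG(a)$ and $g_1 = G(a)$ are not both zero, since $F$ and $G$ are
coprime. So the index is at most $1$ for small $s$. For large $s$ it is
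$\max(\deg(F-aG),\, 1 + \deg G)$, which equals $d$ when $\deg F = d > \deg G$.

For (D), the map $\varphi^\gamma$ is represented by
\begin{equation}\label{Conjugate}
F^\gamma \ = \ (F - aG)\circ\gamma \ , \qquad G^\gamma \ = \ c\,(G\circ\gamma) \ .
\end{equation}
We have $F^\gamma - bG^\gamma = (F - \gamma(b)G)\circ\gamma$ for each $b \in K$. So the function
(\ref{LDef}) formed from this pair is $L^\gamma(b,s) = L(\gamma(b),|c|s)$.
\end{proof}

When $(F,G)$ is normalized, $L(a,1) = L(0,1) = 1$ for each $a \in \cO$. The maximum in (\ref{LDef}) is then
attained by the terms of (\ref{Expansion}) which survive reduction. Therefore
\begin{equation}\label{GaussIndices}
\begin{aligned}
n(D(0,1)) \ &= \ \max\big(\deg\tF,\ 1 + \deg\tG\big) \ , \\
n(B_b) \ &= \ \min\big(\mult_b(\tF - b\tG),\ 1 + \mult_b \tG\big) \qquad (b \in \tk) \ .
\end{aligned}
\end{equation}
Here $\mult_b$ is the order of vanishing at $b$, with $\mult_b 0 = \infty$ and $\deg 0 = -\infty$.

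\section{\bf Slope Formulas.}\label{SlopeSection}

In this section we express Rumely's computation of $\ordRes_\varphi$ from \cite{RR-MRL} in terms of
indices. We write $\partial_{\vv}$ for the derivative with respect to $\rho$ in the direction $\vv$.
The point $\infty$ need not be fixed here.

\begin{proposition}\label{SlopeProp}
The function $\ordRes_\varphi$ is piecewise affine on every path whose endpoints have type {\rm II} or
{\rm III}. If $P = \zeta_{a,r}$, $D = D(a,r)$, and $B \subseteq D$ is an open disc of radius $r$, then
\begin{equation}\label{Slopes}
\begin{aligned}
\partial_{\vv_\infty}\ordRes_\varphi(P) \ &= \ 2d\,\big(n(D) - \tfrac{d+1}{2}\big) \ , \\
\partial_{\vv_B}\ordRes_\varphi(P) \ &= \ 2d\,\big(\tfrac{d+1}{2} - n(B)\big) \ .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
First let $r = |c|$ with $c \in K^\times$, and let $\gamma(z) = a + cz$. The pair (\ref{Conjugate}) has
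resultant $c^{d^2+d}\Res(F,G)$ (see \cite{Sil}, Exercise 2.7), and the largest absolute value of its
coefficients is $L(a,r)$. The resultant is homogeneous of degree $2d$ in the coefficients, so normalizing
the pair gives
\begin{equation}\label{ordResFormula}
\ordRes_\varphi(\zeta_{a,r}) \ = \ \ord(\Res(F,G)) + 2d\log L(a,r) - (d^2+d)\log r \ .
\end{equation}
The functions $\log r$ and $\log|z-\alpha|_{a,r}$, for $\alpha \in K$, are $1$-Lipschitz in
$\zeta_{a,r}$. By (\ref{LInvariant}), the right side of (\ref{ordResFormula}) is therefore Lipschitz.
This shows that the continuous extension to $\BHH_K$ exists, and that (\ref{ordResFormula}) holds for all
$r > 0$. A path as in the statement consists of at most two segments
$\{\zeta_{a,s} : s_1 \le s \le s_2\}$, and (\ref{ordResFormula}) is piecewise affine on each.
Taking $a \in B$ and differentiating with respect to $\log r$ gives (\ref{Slopes}).
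\end{proof}

\section{\bf The Disc Formula and the Weight Formula.}\label{DiscSection}

In this section we show that the weight of a point is the amount by which $m$ grows when the open discs
below it merge into one closed disc. We then add up these increments.

\begin{lemma}[Jump Lemma]\label{JumpLemma}
Suppose $\varphi(\infty) = \infty$. For every $P = \zeta_{a,r}$, with $D = D(a,r)$, we have
\begin{equation}\label{Jump}
w_\varphi(P) \ = \ m(D) - \sum_B m(B) \ ,
\end{equation}
where $B$ runs over the open discs of radius $r$ contained in $D$.
\end{lemma}

\begin{proof}
If $P$ has type III, the only $B$ is $D$ itself and both sides vanish. Otherwise, by
Lemma \ref{IndexLemma}(D), we may assume that $P = \zeta_G$ and that $(F,G)$ is normalized.
Use the notation (\ref{Factorization}), and put $\delta = \deg\tphi \ge 0$. Let $[\,\cdot\,]$ be $1$
if the enclosed statement is true and $0$ if not. Taking the factor $A$ out of (\ref{GaussIndices}) gives
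\begin{equation}\label{LocalIndices}
\begin{aligned}
n(D) \ &= \ \deg A + \delta + [\,\tphi(\infty) \ne \infty\,] \ , \\
n(B_b) \ &= \ \mult_b A + [\,\tphi(b) = b\,] \ .
\end{aligned}
\end{equation}
For the first line, note that $\tphi(\infty) \ne \infty$ means $\deg F_0 \le \deg G_0$. For the second,
$\tphi(b) = b$ means $F_0(b) = bG_0(b)$, and this forces $G_0(b) \ne 0$. It follows that
\begin{equation}\label{LocalM}
m(B_b) \ = \ \mult_b A - [\,A(b) = 0 \text{ and } \tphi(b) \ne b\,] \ .
\end{equation}

Let $N$ be the number of $b \in \PP^1(\tk)$ such that $\tphi(b) \ne b$ and $\vv_b$ contains a type I
fixed point. Since $\varphi$ fixes $\infty$, the point $b = \infty$ is counted exactly when
$\tphi(\infty) \ne \infty$. For finite $b$, consider
\[
\tH \ = \ A\cdot(F_0 - zG_0) \ .
\]
If $\tH \ne 0$, its zeros in $\tk$ are the reductions of the zeros of $H$ in $\cO$, by Gauss's lemma.
When $\tphi(b) \ne b$, the second factor does not vanish at $b$. So $\tH \ne 0$, and $B_b$ contains a fixed
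point if and only if $A(b) = 0$. Thus $b$ is counted exactly when the bracket in (\ref{LocalM}) is $1$.
Since $\sum_b \mult_b A = \deg A$, we obtain
\begin{equation}\label{LocalCount}
n(D) - 1 - \sum_{b \in \tk} m(B_b) \ = \ \delta - 1 + N \ .
\end{equation}

We claim that $w_\varphi(P) = \max(0,\, \delta - 1 + N)$. If $\delta \ge 1$, this is
Definition \ref{WeightDef} together with (F1). If $\tphi$ is a constant $b_0$, then $\varphi(P) \ne P$.
The direction $\vv_{b_0}$ contains a type I fixed point, because either $b_0 = \infty$ or
$\tH = AG_0\cdot(b_0 - z) \ne 0$. Hence $N = v(P) - 1$, and the claim holds again.

If $\delta - 1 + N \ge 0$, then (\ref{LocalCount}) shows $n(D) \ge 1$, so (\ref{LocalCount}) is the
identity (\ref{Jump}). Otherwise $\delta = N = 0$. Then $\tphi$ is the constant $\infty$ and $A$ has no
zeros, so all the indices in (\ref{LocalIndices}) are $0$, and both sides of (\ref{Jump}) vanish.
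\end{proof}

For a disc $E$, let $W(E)$ be the sum of the weights of the type II points whose discs lie in $E$.
The following is Theorem C.

\begin{theorem}[Disc Formula]\label{DiscTheorem}
If $\varphi(\infty) = \infty$, then $W(E) = m(E)$ for every open or closed disc $E$.
\end{theorem}

\begin{proof}
By Lemma \ref{JumpLemma}, the formula for open discs implies the formula for closed ones.
So let $E$ be open, of radius $R$. Put
\[
M(r) \ = \ \sum_D m(D) \quad (0 < r < R) \ , \qquad M^-(r) \ = \ \sum_B m(B) \quad (0 < r \le R) \ ,
\]
where $D$ runs over the closed discs and $B$ over the open discs of radius $r$ in $E$.
By Lemma \ref{IndexLemma}(B), only discs with a center in the finite set $Z$ contribute.

Fix $r$, and let $s$ be close to $r$. If $s > r$, the closed discs of radius $s$ partition $Z$ in the same
way as the closed discs of radius $r$. If $s < r$, they partition it in the same way as the open discs of
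radius $r$. Hence Lemma \ref{IndexLemma}(A) gives
\[
M(s) = M(r) \ \text{ for $s$ just above $r$,} \qquad M(s) = M^-(r) \ \text{ for $s$ just below $r$.}
\]
Also $M(s) = 0$ for small $s$, by Lemma \ref{IndexLemma}(C). By compactness, $M$ is a step function with
finitely many jumps. It starts at $0$ and ends at $M^-(R) = m(E)$. By Lemma \ref{JumpLemma}, its jump
$M(r) - M^-(r)$ at $r$ is the total weight of the points $\zeta_{a,r}$ with $a \in E$.
So the jumps add up to $W(E)$.
\end{proof}

\begin{corollary}[Weight Formula]\label{WeightCor}
For every $\varphi$ of degree $d \ge 2$, we have $\sum_P w_\varphi(P) = d-1$.
\end{corollary}

\begin{proof}
Move a fixed point to $\infty$. By Theorem \ref{DiscTheorem} and Lemma \ref{IndexLemma}(C),
$W(D(0,R)) = d-1$ for all large $R$.
\end{proof}

\begin{corollary}\label{SignCor}
Let $P$ have type {\rm II} or {\rm III}, and let $\vv \in T_P$. Then
\[
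\partial_{\vv}\ordRes_\varphi(P) \qquad \text{and} \qquad \tfrac12 - \nu_\varphi\big(B_P(\vv)^-\big)
\]
are both positive, both zero, or both negative.
\end{corollary}

\begin{proof}
We may assume $\varphi(\infty) = \infty$. Since $\frac{d-1}{2} > 0$, for every disc $E$ the number
$n(E) - \frac{d+1}{2}$ has the same sign as $m(E) - \frac{d-1}{2}$. In the notation of (\ref{Slopes}),
Theorem \ref{DiscTheorem} and Corollary \ref{WeightCor} show that the total weight in the direction
$\vv_B$ is $m(B)$, and that the total weight in the direction $\vv_\infty$ is $d - 1 - m(D)$.
Now apply (\ref{Slopes}).
\end{proof}

\section{\bf The Two Characterizations of the Minimal Resultant Locus.}\label{CharacterizationSection}

We begin with the shape of the barycenter, a notion which Rumely credits in this setting to Benedetto and
Rivera-Letelier. The lemma is the weighted form of Jordan's theorem on the centroid of a tree \cite{Jor}.

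\begin{lemma}\label{CentroidLemma}
The barycenter $\cB$ of $\nu_\varphi$ is a vertex or an edge of $\Gamma_\varphi$. If it is an edge, then
$d$ is odd.
\end{lemma}

\begin{proof}
A point outside $\Gamma_\varphi$ has all the mass in one direction, so $\cB \subseteq \Gamma_\varphi$.
Each edge splits the mass into two parts. When these are unequal, orient the edge towards the heavier one.
There are more vertices than edges, so some vertex has no edge oriented away from it. That vertex lies in
$\cB$. If it is the only point of $\cB$, we are done.

Suppose $Q \ne Q'$ both lie in $\cB$. Let $U$ be the component of $\BPP_K \setminus \{Q\}$ containing
$Q'$, and $U'$ the component of $\BPP_K \setminus \{Q'\}$ containing $Q$. These cover $\BPP_K$, so
\[
1 + \nu_\varphi(U \cap U') \ = \ \nu_\varphi(U) + \nu_\varphi(U') \ \le \ \tfrac12 + \tfrac12 \ .
\]
Thus $\nu_\varphi(U) = \frac12$, which makes $d - 1$ even, and $U \cap U'$ contains no crucial point.
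A vertex strictly between $Q$ and $Q'$ would either be a crucial point in $U \cap U'$ or have a side branch
leading to one. So no vertex lies strictly between two points of $\cB$. Hence $[Q,Q']$ lies in an edge $e$,
which splits the mass equally. Every point of $e$ has a direction of mass exactly $\frac12$, so
$e \subseteq \cB$. Every other point of $\Gamma_\varphi$ is separated from the interior of $e$ by a
vertex, so $\cB = e$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{CentroidLemma}, it remains to show that $\cB = \MinResLoc(\varphi)$.

Let $Q \in \cB$, and let $Q'$ be any other point of type II or III. At each point of $[Q,Q')$, the
component in the direction of $Q'$ is contained in a component of $\BPP_K \setminus \{Q\}$, so it has mass
at most $\frac12$. By Corollary \ref{SignCor}, $\ordRes_\varphi$ is nondecreasing from $Q$ to $Q'$.
Such points $Q'$ are dense in $\BHH_K$, so $Q \in \MinResLoc(\varphi)$.

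Now let $Q \in \BHH_K \setminus \cB$, so that some $B_Q(\vv)^-$ has mass greater than $\frac12$. The paths
from $Q$ to the finitely many crucial points in $B_Q(\vv)^-$ share an initial segment $[Q,Q']$ with
$Q' \ne Q$. At each point of $(Q,Q')$, the direction of $Q'$ has mass greater than $\frac12$.
By Corollary \ref{SignCor} and continuity, $\ordRes_\varphi(Q') < \ordRes_\varphi(Q)$, so
$Q \notin \MinResLoc(\varphi)$. Points of type I belong to neither set.
\end{proof}

For Theorem B, identify a nonzero pair of polynomials of degree at most $d$, up to scaling, with a point of
$\PP^{2d+1}$. The group $\SL_2$ acts on this space by conjugating the corresponding pair of forms of
degree $d$. One says that $\varphi$ has \emph{semi-stable} (resp.\ \emph{stable}) \emph{reduction} if, for a
normalized pair $(F,G)$, the point $(\tF,\tG) \in \PP^{2d+1}(\tk)$ is semi-stable (resp.\ stable) for this
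action. Silverman worked out the Hilbert--Mumford criterion in this case (\cite{Sil2}, Proposition 2.2).
In our notation it reads as follows.

\begin{proposition}[Silverman]\label{Criterion}
A point of $\PP^{2d+1}(\tk)$ is semi-stable if and only if every pair $(F_1,G_1)$ in its
$\SL_2(\tk)$-orbit satisfies
\[
\max(\deg F_1,\ 1 + \deg G_1) \ \ge \ \tfrac{d+1}{2} \ .
\]
It is stable if and only if the inequality is strict for every such pair.
\end{proposition}

We match this criterion with the slopes, as Rumely does in (\cite{RR-Geom}, \S7).

\begin{proof}[Proof of Theorem B]
We may assume that $\gamma$ is the identity and that $(F,G)$ is normalized. Each $\tau \in \SL_2(\cO)$ fixes
$P = \zeta_G$. Conjugation by $\tau$ commutes with reduction, and takes $(F,G)$ to a normalized pair
$(F_\tau,G_\tau)$ for $\varphi^\tau$. Applying (\ref{GaussIndices}) and (\ref{Slopes}) to $\varphi^\tau$
gives
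\[
\partial_{\tau_*(\vv_\infty)}\ordRes_\varphi(P)
\ = \ 2d\,\Big(\max\big(\deg\tF_\tau,\ 1 + \deg\tG_\tau\big) - \tfrac{d+1}{2}\Big) \ .
\]
The map $\SL_2(\cO) \to \SL_2(\tk)$ is onto, and $\tau_*(\vv_\infty)$ runs through all of $T_P$.
By Proposition \ref{Criterion}, the reduction is therefore semi-stable (resp.\ stable) exactly when all
slopes of $\ordRes_\varphi$ at $P$ are nonnegative (resp.\ positive).

By Corollary \ref{SignCor}, all slopes are nonnegative exactly when $P \in \cB$. With Theorem A this
proves (A). For (B) we may now assume $P \in \MinResLoc(\varphi)$. If some slope at $P$ is zero, then
$\ordRes_\varphi$ is constant on an initial segment in that direction, so
$\MinResLoc(\varphi) \ne \{P\}$. Conversely, if $\MinResLoc(\varphi) \ne \{P\}$, then it is an edge
containing $P$, and the slope along that edge is zero.
\end{proof}

\section{\bf An Example.}\label{ExampleSection}

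Crucial points need not lie on the tree spanned by the classical fixed points, and much of the preparation
in (\cite{RR-Geom}, \S\S3--4) concerns such points. The Disc Formula treats them like any others.
Take $\pi \in K$ with $0 < |\pi| < 1$, and let
\[
\varphi(z) \ = \ z + \frac{\pi^2}{z(z-1)} \ .
\]
Here $d = 3$, $G = z(z-1)$ and $H = \pi^2$, so $Z = \{0,1\}$ and $\infty$ is the only classical fixed point.
For $a \in Z$ and $r < 1$, formula (\ref{LInvariant}) gives
\[
L(a,r) \ = \ \max(|\pi|^2,\ r^2) \ .
\]
Thus $m(D(a,r))$ jumps from $0$ to $1$ at $r = |\pi|$. The points $\zeta_{0,|\pi|}$ and $\zeta_{1,|\pi|}$
each have weight $1$, and they make up the crucial set. As a check, in the coordinates $z = \pi u$ and
$z = 1 + \pi u$ the reduced maps are $u - 1/u$ and $u + 1/u$. Both have degree $2$ and fix $\infty$, so
Definition \ref{WeightDef} also gives weight $1$. By Theorem A, $\MinResLoc(\varphi)$ is the segment
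$[\zeta_{0,|\pi|},\zeta_{1,|\pi|}]$.

\end{document}
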